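\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\mcd}{\mathcal D}
\newcommand{\mcm}{\mathcal M}
\newcommand{\TS}{\mathcal T}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\tg}{\mathrm{tag}}
\newcommand{\set}[1]{\{#1\}}

\begin{document}

\title[The BSR Fragment of Simple Type Theory]
{The Bernays-Sch\"onfinkel-Ramsey Fragment of Simple Type Theory
with and without Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $\exists^*\forall^*$-sentences of simple type theory
whose quantifiers range over individuals and over relations of
arbitrary order and arity. We extend Ramsey's decidability theorem to
this fragment: truth in a standard model depends only on the sizes of
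the sorts, counted up to a computable threshold. The same holds for
all Henkin models that satisfy the ordering principle. Hence Boolean
combinations of such sentences are decidable for standard models, and
cut-free tableaux with ordering axioms are complete for them. Without
choice, infinite Henkin models disagree on the fragment. We show that
provability is nevertheless decidable and that the higher-order
instantiations a proof needs can be computed. Decidability is lost
with one more quantifier alternation, with partial applications, or
with function variables.
\end{abstract}

\maketitle

\section{Introduction}

Ramsey~\cite{Ramsey} proved his partition theorem as a lemma for a
decision procedure. He considered relational first-order sentences
with prefix $\exists^*\forall^*$ and equality, a class that Bernays and
Sch\"onfinkel~\cite{BS28} had studied without equality. That
satisfiability is decidable for this class is easy to see. Ramsey
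proved more: one can compute a number $N$ such that the sentence has
models of all cardinalities from $N$ on, or of none. In Church's type
theory~\cite{Church} the predicate symbols become existentially
quantified variables. Ramsey's result then says that both the sentence
and its negation can be tested for standard models.

Brown and Smolka~\cite{BS10} give a cut-free tableau calculus for
simple type theory that is complete for Henkin models~\cite{Henkin}.
For the fragment EFO they obtain three further properties. The
calculus is complete for standard models, every branch has a finite
supply of instantiation terms, and the calculus decides several
subfragments, among them the first-order Bernays-Sch\"onfinkel-Ramsey
formulas. All three depend on the absence of higher-order quantifiers.
A quantifier over predicates may have to be instantiated with a term
whose logical structure and whose types do not occur in the problem.
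Finding such terms is a basic difficulty of higher-order theorem
proving~\cite{BledsoeFeng,BrownBook}.

Earlier work on this prefix class in higher types mostly concerns sets.
Closest to the present paper are Dawar, Forster and
McKenzie~\cite{DFM}, who work in the theory of types with unary
predicates only. They show that an $\exists^*\forall^*$-sentence with
an infinite model holds in all large finite models, and they decide two
classes of $\forall^*\exists^*$-sentences. Cantone and
Nicolosi-Asmundo~\cite{Cantone} prove a small model property for a
quantified language with three levels of sets. Omodeo and
Policriti~\cite{OP} decide a Bernays-Sch\"onfinkel-Ramsey class for
untyped well-founded sets, and Ong and Wagner~\cite{OW} decide
fragments of higher-order Horn clauses.

In this paper the quantifiers of an $\exists^*\forall^*$-sentence may
range over relations of any order and any arity, and equality is
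available at all these types. We speak of \emph{BSR sentences}.
Relations with several arguments change the problem in two ways.
Ramsey's own class becomes a special case, and the axiom of choice
becomes visible. For instance, it is a BSR sentence that the sets of
sets of individuals can be linearly ordered. This sentence is true in
all standard models but not provable. So standard models and Henkin
models pose different decision problems. We solve both.
\begin{enumerate}[(1)]
\item The truth of a BSR sentence in a standard model depends only on
  the sizes of the sorts, counted up to a computable threshold. All
  Henkin models with linearly ordered types obey the same rule
  (Theorem~\ref{thm-threshold}). Boolean combinations of BSR sentences
  are therefore decidable for standard models, and the calculus
  of~\cite{BS10} with ordering axioms is complete for them
  (Theorem~\ref{thm-standard}).
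\item It is decidable whether a BSR sentence is provable without
  choice, and whether it is refutable (Theorem~\ref{thm-henkin}). For
  a provable sentence one can compute finitely many instantiations
  that suffice. They use no types beyond those of the sentence
  (Theorem~\ref{thm-inst}). One can also decide whether the
  corresponding statement of set theory is independent of ZF
  (Corollary~\ref{cor-zf}).
\item Over infinite sorts, and without variables or arguments of type
  $o$, both standard truth and Henkin validity are complete for
  nondeterministic doubly exponential time, although the order of the
  types is unbounded (Theorem~\ref{thm-complexity}).
\end{enumerate}

The proofs rest on finite objects we call schemes. A scheme defines
the witnesses of the existential quantifiers by quantifier-free
formulas, working upwards through the types. If the formulas may use
linear orders, every satisfiable sentence has a scheme, by the theorem
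of Ne\v set\v ril and R\"odl~\cite{NR}. If they may not, every valid
sentence has one, by Herwig's theorem on extending partial
isomorphisms~\cite{Herwig}.

Several ingredients are known. Closing the witnesses under separating
elements and embedding finite structures type by type are ideas we take
from~\cite{DFM}. Structural Ramsey theory has been used to reduce
infinite problems to finite tables by Kolaitis and Vardi~\cite{KV}, by
Bodirsky, Pinsker and Tsankov~\cite{BPT}, and by Klin
et~al.~\cite{Klin}. Fraenkel's permutation models were adapted to
Church's type theory by Andrews~\cite{Andrews}.

We show that three natural extensions of the fragment are undecidable.
One case remains open: we do not decide the implications between BSR
sentences in the absence of choice.

\section{Basic Definitions}

We use simple type theory (STT) as presented in~\cite{BS10}. The base
types are the type $o$ of truth values and the \emph{sorts}
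($\alpha$). The type of functions from $\sigma$ to $\tau$ is written
$\sigma\tau$. Equality is primitive at every type. Connectives and
quantifiers are used freely as abbreviations. Choice is not part of
STT. Our metatheory is ZFC.

A \emph{Henkin model} $\mcd$ gives a nonempty set $\mcd\sigma$ for
every type, where $\mcd o=\set{0,1}$ and $\mcd(\sigma\tau)$ consists of
functions from $\mcd\sigma$ to $\mcd\tau$. It is required that equality
denotes identity and that every term has a value under every
assignment. The model is \emph{standard} if $\mcd(\sigma\tau)$ always
contains all functions. A sentence is \emph{valid} if it holds in all
Henkin models and \emph{satisfiable} if it holds in some. We write
$\TS$ for the cut-free tableau calculus of~\cite{BS10} and normalize
formulas tacitly. All we need to know about $\TS$ is that it refutes a
finite set of formulas if and only if the set is unsatisfiable.

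\emph{Relational types} ($\rho$) are the sorts and the \emph{predicate
types} $\rho_1\dots\rho_no$, where $n\ge0$ and $\rho_1,\dots,\rho_n$
are relational. The number $n$ is the \emph{arity}. The
\emph{constituents} of $\rho_1\dots\rho_no$ are $\rho_1,\dots,\rho_n$
and their constituents. The \emph{size} of a type is given by
$\|\alpha\|=1$ and
$\|\rho_1\dots\rho_no\|=1+\|\rho_1\|+\dots+\|\rho_n\|$.

An \emph{atom} is a formula $xy_1\dots y_n$ or $x=y$ where $x$, $y$,
$y_i$ are variables of relational types. A \emph{flat formula} is a
propositional combination of atoms, $\top$, and $\bot$. A \emph{BSR
sentence} is a closed formula
\[
  \exists x_1\dots x_k\;\forall y_1\dots y_m.\;t
\]
where all variables have relational types and $t$ is flat. The
existential closure of a first-order Bernays-Sch\"onfinkel-Ramsey
formula is a BSR sentence.

\begin{exa}\label{exa-ord}
For every relational type $\rho$ there is a BSR sentence $\Ord_\rho$
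saying that some $p:\rho\rho o$ is a strict linear order. The weaker
sentence $\exists p\,\forall xy.\;x\neq y\to(pxy\leftrightarrow\neg pyx)$
says that one can choose an element from every unordered pair.
\end{exa}

\begin{exa}
Let $c:(\alpha o)\alpha o$ and $X,Y:\alpha o$. The sentence
\begin{align*}
 \exists c\,\forall XYxy.\;\;&X\neq Y\land x\neq y\land
      Xx\land Xy\land Yx\land Yy\;\to\\
 &\neg\bigl((cXx\leftrightarrow cXy)\land(cXx\leftrightarrow cYx)
      \land(cXx\leftrightarrow cYy)\bigr)
\end{align*}
says that the edges of the membership graph have a 2-colouring without
a monochromatic 4-cycle. It holds for few individuals and fails for
many.
\end{exa}

From now on $s=\exists\bar x\,\forall\bar y.\,t$ is a fixed BSR
sentence with $\bar x=x_1\dots x_k$ and $\bar y=y_1\dots y_m$. We also
fix a finite set $T$ of relational types that contains the types of the
variables of $s$ and is closed under constituents. Up to
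Section~\ref{sec-symmetric}, relational types and sorts are taken
from~$T$. Let $\ell$ be the sum of the sizes of the types of
$x_1,\dots,x_k$. Let $r$ be the maximum of $1$, $m$, and the arities
of the types in $T$.

\section{Hierarchies and Cores}

Our constructions need only a small part of a Henkin model. A
\emph{structure} $A$ consists of pairwise disjoint, possibly empty sets
$A\rho$ for $\rho\in T$ and of a truth value $a[\bar b]$ for every
$a\in A(\rho_1\dots\rho_no)$ and every \emph{argument tuple}
$\bar b\in A\rho_1\times\dots\times A\rho_n$. We call $a$ the
\emph{head} of $a[\bar b]$. Formulas like $s$ are evaluated in
structures in the obvious way. Every subset of a structure yields a
substructure. A structure is \emph{extensional} if different elements
of the same predicate type differ on some argument tuple.

A \emph{hierarchy} is an extensional structure with nonempty sorts that
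satisfies \emph{flat comprehension}: for every predicate type
$\rho=\rho_1\dots\rho_no$, every set of tuples in
$A\rho_1\times\dots\times A\rho_n$ that is defined by a flat formula
with parameters from $A$ is the extension of an element of $A\rho$. An
\emph{ordered hierarchy} comes with a linear order $<$ on every $A\rho$
such that comprehension also holds for flat formulas with additional
atoms $x<y$.

Every Henkin model yields a hierarchy. We call the model
\emph{ordered} if it satisfies $\Ord_\rho$ for all $\rho\in T$. It then
yields an ordered hierarchy. Standard models are ordered. So are the
Henkin models of the axiom of choice, by Zermelo's proof of the
well-ordering theorem.

A \emph{profile} $\kappa$ maps every sort to a positive integer or to
$\infty$. A type is \emph{large} if it contains a sort $\alpha$ with
$\kappa\alpha=\infty$, and \emph{small} otherwise. Note that $o$ is
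small and that every large predicate type has a large argument type.
A hierarchy $A$ \emph{fits} $(\kappa,N)$ if $|A\alpha|=\kappa\alpha$
for all small sorts and $|A\alpha|\ge N$ for all large sorts. Up to
Section~\ref{sec-symmetric} we fix a profile $\kappa$.

\begin{prop}\label{prop-basic}
Let $A$ be a hierarchy that fits $(\kappa,N)$.
\begin{enumerate}[\em(1)]
\item Every finite set of argument tuples is the extension of an
  element. In particular, all sets $A\rho$ are nonempty.
\item If $\rho$ is large, then $|A\rho|\ge N$.
\item The elements of small types form a finite substructure
  $F_\kappa$, which is determined by $\kappa$ up to isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
A finite set of tuples is defined by a propositional combination of
equations. This gives~(1). Claims~(2) and~(3) follow with~(1) and
extensionality by induction on types.
\end{proof}

A \emph{core} is a finite extensional structure whose elements of small
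types form a copy of $F_\kappa$. It is \emph{bounded} if it has at
most $\ell$ elements of large types. A \emph{core in $A$} is a
substructure of $A$ that is a core.

\begin{lem}[Core]\label{lem-core}
Let $A$ be a hierarchy that fits $(\kappa,1)$. Any values for
$x_1,\dots,x_k$ in $A$ are contained in a bounded core in $A$.
\end{lem}

\begin{proof}
The elements of small types form a core in $A$. So it suffices to show
the following. If $W$ is a core in $A$ and $a\in A\rho$, then $W$
extends to a core in $A$ containing $a$ by at most $\|\rho\|$ elements,
each of type $\rho$ or of a constituent of $\rho$.

By induction on $\rho$. We assume $a\notin W$. If $\rho$ is a sort,
we add $a$. Let $\rho=\rho_1\dots\rho_no$. Since $W$ is extensional,
at most one $w\in W\rho$ agrees with $a$ on all argument tuples in $W$.
If there is no such $w$, we add $a$. Otherwise we choose $\bar b$ in
$A$ with $a[\bar b]\neq w[\bar b]$ and add $b_1,\dots,b_n$ one after
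the other by the inductive hypothesis. This does not change $W\rho$.
Now $a$ is separated from all elements of $W\rho$ and can be added.
\end{proof}

\section{Schemes}

Let $W$ be a core that contains the witnesses for $\bar x$. The truth
values $a[\bar b]$ that matter for $t$ are of three kinds. If $a$ and
$\bar b$ are in $W$, the value is recorded in $W$. If $a$ is outside
$W$, comprehension provides elements with any values we like. If $a$
is in $W$ and $\bar b$ is not, the value must be chosen by whoever
supplies the witnesses. Diagrams describe the values of the second
kind and schemes those of the third.

A \emph{diagram} $B$ over $W$ consists of pairwise disjoint finite sets
$B\rho\supseteq W\rho$, with $B\rho=W\rho$ for small $\rho$. The
elements outside $W$ are called \emph{new}. The diagram gives a truth
value $a[\bar b]$ for every new $a$ of predicate type and every
argument tuple $\bar b$ in $B$. It gives no values for heads in $W$.
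An \emph{ordered diagram} also has a linear order on the new elements
of each type. Embeddings and isomorphisms of diagrams are the identity
on $W$.

A tuple is \emph{new} if it has a new component. Two tuples $\bar b$
and $\bar b'$, possibly in different diagrams, have the same
\emph{shape} if $b_i\mapsto b_i'$ extends to an isomorphism between the
subdiagrams on $W\cup\bar b$ and $W\cup\bar b'$. They have the same
\emph{ordered shape} if this isomorphism also preserves the orders.
For given component types there are finitely many ordered shapes.

A \emph{scheme} for $\kappa$ consists of
\begin{enumerate}[(1)]
\item a bounded core $W$,
\item values $\bar w$ for $\bar x$ in $W$, and
\item a truth value $\Phi(w,\xi)$ for every $w\in W$ of predicate type
  and every ordered shape $\xi$ of a new argument tuple for $w$.
\end{enumerate}
The scheme is \emph{symmetric} if $\Phi(w,\xi)$ depends only on $w$ and
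the shape underlying $\xi$.

A scheme completes every ordered diagram $B$ over $W$ to a structure
$B^\Phi$. Values with a new head are taken from $B$, and values inside
$W$ are taken from $W$. For $w\in W$ and a new tuple $\bar b$ of
ordered shape $\xi$ we put $w[\bar b]=\Phi(w,\xi)$. An embedding of
ordered diagrams $B\to C$ is an embedding of structures
$B^\Phi\to C^\Phi$. The scheme is \emph{correct} if $B^\Phi$ satisfies
$\forall\bar y.\,t$ at $\bar x=\bar w$ for every ordered diagram $B$
with at most $m$ new elements.

\begin{prop}\label{prop-finite}
It is decidable whether there is a correct scheme for $\kappa$, and
whether there is a correct symmetric scheme for $\kappa$.
\end{prop}

\begin{proof}
Up to isomorphism there are finitely many schemes, and correctness
concerns finitely many finite structures. All of them can be listed.
\end{proof}

\begin{lem}[Interpretation]\label{lem-interpretation}
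Let $A$ be a hierarchy that fits $(\kappa,\ell)$. Then $s$ holds in $A$
in each of the following cases.
\begin{enumerate}[\em(1)]
\item $A$ is ordered and there is a correct scheme for $\kappa$.
\item There is a correct symmetric scheme for $\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove~(1). Let $(W,\bar w,\Phi)$ be correct. We define an embedding
$h$ of $W$ into $A$ by induction on types. On the small types $h$ is an
isomorphism, which exists by Proposition~\ref{prop-basic}. On a large
sort $h$ is any injection, which exists since $W$ is bounded.

Let $\rho=\rho_1\dots\rho_no$ be large. We identify the elements of $W$
whose types are constituents of $\rho$ with their images under $h$.
Consider $\bar a\in A\rho_1\times\dots\times A\rho_n$. If we adjoin the
components of $\bar a$ that are not in $W$ as new elements, with truth
values and order taken from $A$, we obtain an ordered diagram. This
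makes sense since the argument types of a component $a_i$ are again
constituents of $\rho$. Thus $\bar a$ has an ordered shape
$\xi(\bar a)$. For $w\in W\rho$ we require
\[
  (hw)[\bar a]=
  \begin{cases}
    w[\bar a]&\text{if all components of $\bar a$ are in $W$,}\\
    \Phi(w,\xi(\bar a))&\text{otherwise.}
  \end{cases}
\]
The right-hand side is determined by the values of finitely many
equations, applications, and order atoms in the components of $\bar a$
and the elements of $W$ already placed in $A$. Hence $hw$ exists by
comprehension. Since $W$ is extensional, $h$ is injective on $W\rho$.

We now identify all of $W$ with its image. Let $\bar a$ be values for
$\bar y$ in $A$, and let $B$ be the ordered diagram that $A$ induces on
$W\cup\bar a$. It has at most $m$ new elements. By the definition of
$h$, the substructure of $A$ on $W\cup\bar a$ is $B^\Phi$. So $t$ holds
at $\bar w,\bar a$ by correctness.

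For~(2) we argue in the same way with shapes in place of ordered
shapes. The formulas defining $hw$ then contain no order atoms. In the
last step we order the new elements of $B$ arbitrarily.
\end{proof}

\section{Realizations}

We now prepare the converse direction, from a model to a scheme. Let
$W$ be a core in a hierarchy $A$ and $C$ a diagram over $W$. A
\emph{realization} of $C$ is a type preserving injection $e:C\to A$
that is the identity on $W$ and satisfies $(ea)[e\bar b]=a[\bar b]$ for
all new heads $a$ and all argument tuples $\bar b$ in $C$. We write
$|C|$ for the number of elements of $C$, including those of $W$.

\begin{lem}[Realization]\label{lem-realization}
If $A$ fits $(\kappa,2|C|)$, then $C$ has a realization in $A$.
\end{lem}

\begin{proof}
We define $e$ by induction on types. Small types have no new elements.
The new elements of a large sort are mapped to distinct elements
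outside~$W$.

Let $\rho=\rho_1\dots\rho_no$ with $\rho_i$ large. By
Proposition~\ref{prop-basic} there are at least $|C|$ argument tuples
in $A$ whose $i$-th component is not in $e(C\rho_i)$. We treat the new
elements $a\in C\rho$ in turn. For each of these tuples $\bar d$ there
is an element of $A\rho$ with the extension
$\set{e\bar b\mid a[\bar b]=1}\cup\set{\bar d}$. This gives $|C|$
different elements with the required truth values. Fewer than $|C|$
elements are in $W\rho$ or have been used before. So we can choose an
unused one as $ea$.
\end{proof}

For every core $W$ we fix an ordered diagram $U_W$ into which all
ordered diagrams over $W$ with at most $r$ new elements embed. It is
obtained by taking their disjoint union over $W$, setting the missing
truth values to $0$, and extending the orders.

\begin{lem}[Extraction]\label{lem-extraction}
Let $W$ be a bounded core in $A$ containing values $\bar w$ for
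$\bar x$ at which $\forall\bar y.\,t$ holds in $A$. Let $e$ be a
realization of $U_W$ such that, for all $w\in W$ and all new argument
tuples $\bar b$ in $U_W$, the value $w[e\bar b]$ depends only on $w$
and the ordered shape of $\bar b$. Then there is a correct scheme for
$\kappa$. If the value depends only on $w$ and the shape of $\bar b$,
there is a correct symmetric scheme.
\end{lem}

\begin{proof}
Since arities are at most $r$, every ordered shape $\xi$ of a new
argument tuple is the ordered shape of some $\bar b$ in $U_W$. Put
$\Phi(w,\xi)=w[e\bar b]$. This is well defined, and it is symmetric
under the additional assumption. Now $e$ embeds the structure
$U_W^\Phi$ into $A$. If $B$ has at most $m$ new elements, then $B^\Phi$
embeds into $U_W^\Phi$ and hence into $A$. Thus $B^\Phi$ satisfies the
universal formula $\forall\bar y.\,t$ at $\bar w$.
\end{proof}

To find such realizations we use two theorems about finite first-order
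structures. We therefore code diagrams in a finite relational language
$L_W$. It has a unary symbol for every large type. For every large
predicate type, and every way of filling some argument positions with
elements of $W$, it has a relation symbol whose arguments are the head
and the unfilled positions. The \emph{code} of a diagram is the
$L_W$-structure on its new elements that records their types and the
truth values. For an ordered diagram we make the code linearly ordered
by arranging the types in a fixed order.

Conversely, a finite $L_W$-structure $C$ yields a diagram $C^\circ$.
Its new elements are the elements of $C$ that satisfy exactly one of
the type symbols. Its truth values are read from the well-typed tuples,
and all other tuples are ignored. A linear order on $C$ makes $C^\circ$
an ordered diagram. An embedding of the code of $B$ into $C$ gives an
embedding of $B$ into $C^\circ$, and an automorphism of $C$ restricts
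to an automorphism of $C^\circ$.

\section{Ordered Schemes}

The following theorem is due to Ne\v set\v ril and R\"odl~\cite{NR} and
to Abramson and Harrington~\cite{AH}. See~\cite{HN} for the formulation
with arbitrary relations.

\begin{thm}\label{thm-nr}
Let $L$ be a finite relational language, let $D$ and $B$ be finite
linearly ordered $L$-structures, and let $c\ge1$. There is a finite
linearly ordered $L$-structure $C$ such that, for every colouring of
the copies of $D$ in $C$ with $c$ colours, some copy of $B$ in $C$ has
all its copies of $D$ in one colour.
\end{thm}

Here a copy is an isomorphic substructure. We apply the theorem once
for each isomorphism type of a substructure of $B$ with at most $r$
elements, each time to the structure obtained in the previous step.
This yields a structure $C$ with the following property.
\begin{enumerate}[$(*)$]
\item For every colouring with $c$ colours of the subsets of $C$ with
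  at most $r$ elements, there is a copy of $B$ in $C$ in which
  isomorphic substructures with at most $r$ elements have the same
  colour.
\end{enumerate}
Since $(*)$ is decidable, $C$ can be computed from $B$, $r$, and $c$ by
search.

\begin{lem}[Ramsey]\label{lem-ramsey}
One can compute a number $N_\kappa\ge\max(\ell,1)$ such that there is a
correct scheme for $\kappa$ whenever $s$ holds in some hierarchy that
fits $(\kappa,N_\kappa)$.
\end{lem}

\begin{proof}
Let $W$ be a bounded core. A \emph{pattern} is a pair $(w,\bar p)$
where $w\in W$ and $\bar p$ is a tuple of length at most $r$ over
$W\cup\set{1,\dots,r}$. Let $c$ be the number of sets of patterns.
Compute $C_W$ such that $(*)$ holds for $c$ and the ordered code of
$U_W$. Choose $N_\kappa\ge\max(\ell,1)$ with
$N_\kappa\ge2|C_W^\circ|$ for each of the finitely many bounded
cores~$W$.

Suppose $s$ holds in a hierarchy $A$ that fits $(\kappa,N_\kappa)$. By
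Lemma~\ref{lem-core} there is a bounded core $W$ in $A$ that contains
witnesses for $\bar x$. By Lemma~\ref{lem-realization} there is a
realization $e$ of $C_W^\circ$. Let $V=\set{v_1<\dots<v_j}$ be a subset
of $C_W$ with $j\le r$. If $V\subseteq C_W^\circ$, we colour $V$ with
the set of all patterns $(w,\bar p)$ such that $\bar p$ contains no
number above $j$ and replacing every number $i$ in $\bar p$ by $ev_i$
yields an argument tuple on which $w$ is true. Otherwise we colour $V$
with the empty set.

By $(*)$ we obtain a copy of $U_W$ in $C_W^\circ$. Let $\bar b$ and
$\bar b'$ be new argument tuples in this copy that have the same
ordered shape. Let $V$ and $V'$ be their sets of new components. Then
$b_i\mapsto b_i'$ is an isomorphism between the linearly ordered
substructures $V$ and $V'$ of $C_W$. So $V$ and $V'$ have the same
colour, and $\bar b$ and $\bar b'$ are described by the same tuple
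$\bar p$. Hence $w[e\bar b]=w[e\bar b']$ for all $w\in W$ of suitable
type. The claim follows with Lemma~\ref{lem-extraction}.
\end{proof}

\begin{thm}[Ordered Schemes]\label{thm-ordered}
The following are equivalent.
\begin{enumerate}[\em(1)]
\item There is a correct scheme for $\kappa$.
\item $s$ holds in every ordered hierarchy that fits $(\kappa,N_\kappa)$.
\item $s$ holds in some hierarchy that fits $(\kappa,N_\kappa)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) implies (2) by Lemma~\ref{lem-interpretation}. (2) implies (3)
since some standard model fits $(\kappa,N_\kappa)$. (3) implies (1) by
Lemma~\ref{lem-ramsey}.
\end{proof}

\section{Symmetric Schemes}\label{sec-symmetric}

The orders in Theorem~\ref{thm-ordered} cannot be dispensed with. The
second sentence of Example~\ref{exa-ord} has a correct scheme for large
types, which puts $pxy$ true if $x<y$. It has no correct symmetric
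scheme, since a diagram may contain two new elements $a,b$ such that
$(a,b)$ and $(b,a)$ have the same shape. We will show that the absence
of a correct symmetric scheme is always witnessed by one and the same
Henkin model.

The \emph{Fraenkel model} $\mcm_\kappa$ is defined as follows
(cf.~\cite{Andrews,Jech}). A small sort $\alpha$ has $\kappa\alpha$
elements, and sorts outside $T$ have one element. The large sorts are
pairwise disjoint countably infinite sets. Let $P$ be their union. By a
\emph{permutation} we mean a permutation of $P$ that preserves the
sorts. Permutations act trivially on the other base types, and they act
on functions by $(\pi f)a=\pi(f(\pi^{-1}a))$. A set $S\subseteq P$
\emph{supports} $a$ if $\pi a=a$ for all $\pi$ that fix $S$ pointwise.
The set $\mcm_\kappa(\sigma\tau)$ consists of the functions from
$\mcm_\kappa\sigma$ to $\mcm_\kappa\tau$ that have a finite support.

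The logical constants have empty support. By induction on terms,
evaluation is total and commutes with permutations. So $\mcm_\kappa$ is
a Henkin model. It fits $(\kappa,N)$ for every $N$.

The next theorem is due to Herwig~\cite{Herwig}, who generalized a
result of Hrushovski~\cite{Hrushovski} for graphs. It is also a special
case of~\cite[Theorem~1.1]{HKN}.

\begin{thm}\label{thm-herwig}
Let $L$ be a finite relational language. Every finite $L$-structure $B$
is a substructure of a finite $L$-structure $C$ such that every
isomorphism between substructures of $B$ extends to an automorphism
of~$C$.
\end{thm}

To use it we need realizations in which the automorphisms of a diagram
come from permutations of individuals.

\begin{lem}[Equivariant Realization]\label{lem-equivariant}
Let $W$ be a core in $\mcm_\kappa$ and $C$ a diagram over $W$. There is
a realization $e$ of $C$ in $\mcm_\kappa$ such that for every
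automorphism $g$ of $C$ there is a permutation $\pi$ with
$\pi(eb)=e(gb)$ for all $b\in C$.
\end{lem}

\begin{proof}
For every large predicate type $\rho=\rho_1\dots\rho_no$ we fix a
position $i(\rho)$ such that $\rho_{i(\rho)}$ is large. Following these
positions downwards from a large type $\rho$ leads to a large sort
$\alpha_\rho$. For an individual $p$ of sort $\alpha_\rho$ we define
$\tg_\rho p\in\mcm_\kappa\rho$. If $\rho$ is a sort, then
$\tg_\rho p=p$. Otherwise $\tg_\rho p$ is the predicate that holds of
$\bar a$ iff $a_i=\tg_{\rho_i}p$, where $i=i(\rho)$. By induction on
$\rho$, the map $\tg_\rho$ is injective and commutes with permutations.
Hence a finite set that does not contain $p$ does not support
$\tg_\rho p$.

Let $S$ be a finite set that supports all elements of $W$. Choose
pairwise distinct individuals $p_c\notin S$ for the new elements $c$ of
$C$, where $p_c$ has sort $\alpha_\rho$ if $c$ has type $\rho$. Let
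$S_\rho$ consist of $S$ and all $p_d$ such that the type of $d$ is a
constituent of $\rho$. We put $ew=w$ for $w\in W$, and $ec=p_c$ if the
type of the new element $c$ is a sort. For new $c$ of predicate type
$\rho$ and $i=i(\rho)$ we define $ec$ by
\[
  (ec)[\bar a]=1\quad\text{iff}\quad
  a_i=\tg_{\rho_i}p_c\ \text{ or }\
  \bar a=e\bar b\text{ for some $\bar b$ with }c[\bar b]=1.
\]
This predicate exists by flat comprehension.

We show by induction on $\rho$ that $e$ is injective on $C\rho$, that
$ec$ is supported by $S_\rho\cup\set{p_c}$ for new $c\in C\rho$, and
that $e$ preserves the truth values with new heads in $C\rho$. This is
clear for sorts and for small types. Let $\rho$ be a large predicate
type, $i=i(\rho)$, and $c\in C\rho$ new. By the inductive hypothesis,
$S_\rho$ supports $eb$ for every $b$ whose type is an argument type of
$\rho$. This gives the claim about the support of $ec$. It also shows
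that $\tg_{\rho_i}p$ is not in the range of $e$ if $p\notin S_\rho$.
Since $p_c\notin S_\rho$ and $e$ is injective on the argument types, we
have $(ec)[e\bar b]=c[\bar b]$. Moreover, for $p\notin S_\rho$, the
predicate $ec$ holds of a tuple with $i$-th component $\tg_{\rho_i}p$
if and only if $p=p_c$. So different new elements have different
images. Also, exchanging $p_c$ with another individual outside $S_\rho$
moves $ec$. So $S$ does not support $ec$, and $ec\notin W$. Thus $e$ is
a realization.

Let $g$ be an automorphism of $C$. Let $\pi$ map $p_c$ to $p_{gc}$ for
all new $c$ and fix all other individuals. Then $\pi$ fixes $S$ and
hence every element of $W$. The equation $\pi(ec)=e(gc)$ for new $c$
follows by induction on types from the definition of $e$, since
$\pi(\tg_{\rho_i}p_c)=\tg_{\rho_i}p_{gc}$ and
$c[\bar b]=(gc)[g\bar b]$.
\end{proof}

\begin{thm}[Symmetric Schemes]\label{thm-symmetric}
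The following are equivalent.
\begin{enumerate}[\em(1)]
\item There is a correct symmetric scheme for $\kappa$.
\item $s$ holds in every hierarchy that fits $(\kappa,N_\kappa)$.
\item $s$ holds in $\mcm_\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) implies (2) by Lemma~\ref{lem-interpretation}, and (2) implies (3).
Assume~(3). By Lemma~\ref{lem-core} there is a bounded core $W$ in
$\mcm_\kappa$ that contains witnesses for $\bar x$. Apply
Theorem~\ref{thm-herwig} to the code of $U_W$ without its order, and
let $C$ be the result. Then $C^\circ$ is a diagram containing $U_W$.
Let $e$ be a realization of $C^\circ$ as in
Lemma~\ref{lem-equivariant}.

Let $\bar b$ and $\bar b'$ be new argument tuples for $w\in W$ that lie
in $U_W$ and have the same shape. On the new components,
$b_i\mapsto b_i'$ is an isomorphism between substructures of the code
of $U_W$. So there is an automorphism $g$ of $C^\circ$ with
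$g\bar b=\bar b'$. For the corresponding permutation $\pi$ we have
$\pi w=w$ and
\[
  w[e\bar b]=(\pi w)[\pi(e\bar b)]=w[e\bar b'].
\]
Now (1) follows with Lemma~\ref{lem-extraction}.
\end{proof}

\section{Decidability and Completeness}

It remains to vary the profile. Let $\kappa_\infty$ be the profile that
maps every sort in $T$ to $\infty$. Let $K$ be the least set of
profiles that contains $\kappa_\infty$ and, with $\kappa$, all profiles
obtained from $\kappa$ by replacing one value $\infty$ with a positive
integer below $N_\kappa$.

\begin{lem}[Covering]\label{lem-cover}
$K$ is finite and can be computed. Every hierarchy fits
$(\kappa,N_\kappa)$ for some $\kappa\in K$.
\end{lem}

\begin{proof}
Every profile has finitely many successors, and each step removes a
value $\infty$. This gives the first claim. Given a hierarchy $A$, we
start with $\kappa_\infty$. As long as $|A\alpha|<N_\kappa$ for some
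$\alpha$ with $\kappa\alpha=\infty$, we replace $\kappa\alpha$ by
$|A\alpha|$. This ends with a profile as required.
\end{proof}

\begin{thm}[Threshold]\label{thm-threshold}
From a BSR sentence $s$ one can compute a number $N$ with the following
property. If $\mcd$ and $\mcd'$ are ordered Henkin models and
\[
  \min(|\mcd\alpha|,N)=\min(|\mcd'\alpha|,N)
  \quad\text{for all sorts }\alpha\in T,
\]
then $s$ holds in $\mcd$ if and only if it holds in $\mcd'$.
\end{thm}

\begin{proof}
Let $N$ be the maximum of the numbers $N_\kappa$ for $\kappa\in K$. By
Lemma~\ref{lem-cover}, $\mcd$ fits $(\kappa,N_\kappa)$ for some
$\kappa\in K$. The finite values of $\kappa$ are below $N$, and
$N_\kappa\le N$. So $\mcd'$ fits $(\kappa,N_\kappa)$ as well. By
Theorem~\ref{thm-ordered}, each of the two models satisfies $s$ iff
there is a correct scheme for~$\kappa$.
\end{proof}

\begin{thm}[Standard Models]\label{thm-standard}
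Let $u$ be a Boolean combination of BSR sentences with types in $T$.
The following are equivalent and decidable.
\begin{enumerate}[\em(1)]
\item $u$ has a standard model.
\item $u$ has a standard model with finite sorts.
\item $\TS$ does not refute $\set{u}\cup\set{\Ord_\rho\mid\rho\in T}$.
\end{enumerate}
\end{thm}

\begin{proof}
(2) implies (1), and (1) implies (3) by the soundness of $\TS$.
Assume~(3). By the completeness of $\TS$ there is an ordered Henkin
model $\mcd$ of $u$. Let $N$ be the largest of the thresholds of the
BSR sentences in $u$. By Theorem~\ref{thm-threshold}, $u$ holds in the
standard model whose sorts have $\min(|\mcd\alpha|,N)$ elements. This
gives~(2). It also shows that it suffices to evaluate $u$ in the
standard models whose sorts have at most $N$ elements.
\end{proof}

Thus the ordering principle is the strongest consequence of choice that
the fragment can express. Together with the sizes of the sorts, it
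settles every BSR sentence. We now drop it.

\begin{thm}[Henkin Models]\label{thm-henkin}
Let $s$ be a BSR sentence.
\begin{enumerate}[\em(1)]
\item $s$ is satisfiable iff there is a correct scheme for some
  $\kappa\in K$. In this case $s$ has a standard model with finite
  sorts.
\item $s$ is valid iff there is a correct symmetric scheme for every
  $\kappa\in K$.
\end{enumerate}
Hence it is decidable whether $\TS$ refutes $s$ and whether $\TS$
refutes $\neg s$.
\end{thm}

\begin{proof}
(1) If $s$ is satisfiable, there is a correct scheme for some
$\kappa\in K$ by Lemmas~\ref{lem-cover} and~\ref{lem-ramsey}. Given
such a scheme, $s$ holds in every standard model that fits
$(\kappa,N_\kappa)$ by Theorem~\ref{thm-ordered}.

(2) If $s$ is valid, it holds in every $\mcm_\kappa$, and
Theorem~\ref{thm-symmetric} gives the schemes. The converse follows
with Lemma~\ref{lem-cover} and Theorem~\ref{thm-symmetric}.

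Decidability follows with Proposition~\ref{prop-finite}.
\end{proof}

The next theorem says that the fragment needs neither impredicative
comprehension nor detours through higher types.

\begin{thm}[Instantiation]\label{thm-inst}
Let $s=\exists\bar x\,\forall\bar y.\,t$ be a BSR sentence.
\begin{enumerate}[\em(1)]
\item If $s$ is valid, it holds in every hierarchy. The same is true
  for $\neg s$.
\item If $s$ is valid, one can compute substitutions
  $\theta_1,\dots,\theta_j$ for $\bar x$ such that
  \[
    (\exists\bar z_1\,\forall\bar y.\,\theta_1t)\lor\dots\lor
    (\exists\bar z_j\,\forall\bar y.\,\theta_jt)
  \]
  is valid. Here $\bar z_i$ lists the free variables of the terms of
  $\theta_i$, and these variables range over individuals. The terms are
  built with abstraction, application, propositional connectives, and
  equality from variables with types in $T$.
\end{enumerate}
\end{thm}

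\begin{proof}
(1) The claim for $s$ follows with Theorem~\ref{thm-henkin}\,(2),
Lemma~\ref{lem-cover}, and Lemma~\ref{lem-interpretation}. If $s$ holds
in some hierarchy, there is a correct scheme by Lemmas~\ref{lem-cover}
and~\ref{lem-ramsey}, and so $s$ has a standard model. This gives the
claim for $\neg s$.

(2) For every $\kappa\in K$ compute a correct symmetric scheme
$(W,\bar w,\Phi)$. Assign a term to every $w\in W$ by induction on
types. An individual $w$ receives a variable $z_w$. A predicate $w$
receives the abstraction of the flat formula that defines $hw$ in the
proof of Lemma~\ref{lem-interpretation}, with the parameters replaced
by their terms. For a small type this formula lists the tuples on which
$w$ is true. Let $\theta$ map $\bar x$ to the terms for $\bar w$. In a
Henkin model that fits $(\kappa,N_\kappa)$, the assignment
$z_w\mapsto hw$ satisfies $\forall\bar y.\,\theta t$. The claim follows
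with Lemma~\ref{lem-cover}.
\end{proof}

For a BSR sentence $s$ with one sort, let $s^*$ be the statement of set
theory that $s$ holds in the standard model over every infinite set.

\begin{cor}\label{cor-zf}
Assume ZF is consistent. Given a BSR sentence $s$ with one sort, one
can decide whether $s^*$ is provable in ZF, refutable in ZF, or
independent of ZF.
\end{cor}

\begin{proof}
The proofs of Lemmas~\ref{lem-interpretation} and~\ref{lem-ramsey} make
only finitely many choices and can be carried out in ZF. Whether a
correct scheme exists is the outcome of a finite computation. So ZF
proves $s^*$ if there is a correct symmetric scheme for
$\kappa_\infty$, and ZF refutes $s^*$ if there is no correct scheme for
$\kappa_\infty$.

In the remaining case ZFC proves $s^*$, so ZF does not refute it. By
Theorem~\ref{thm-symmetric}, $s$ fails in $\mcm_{\kappa_\infty}$. This
is the standard model over the set of atoms as computed in the basic
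Fraenkel model of set theory with atoms. The Jech-Sochor
theorem~\cite[Theorem~6.1]{Jech} provides, for every permutation model
and every fixed number of iterations of the power set, a model of ZF
with a set over which this iterated power set is isomorphic to the one
over the atoms. The truth of $s$ depends on finitely many iterations
only. So ZF does not prove $s^*$.
\end{proof}

\section{Complexity}

The thresholds we have obtained are Ramsey numbers and are huge. For
infinite sorts they need not be computed. We call a BSR sentence
\emph{proper} if $o$ is neither the type of one of its variables nor a
constituent of such a type. In the length of a sentence, types are
written out.

\begin{thm}\label{thm-complexity}
For proper BSR sentences $s$, each of the following problems is
{\rm 2-NEXPTIME}-complete.
\begin{enumerate}[\em(1)]
\item Does $s$ hold in the standard models with infinite sorts?
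\item Does $s$ hold in all Henkin models with infinite sorts?
\end{enumerate}
\end{thm}

\begin{proof}
Let $s$ have length $n$ and let $T$ be as small as possible. All types
in $T$ are large for $\kappa_\infty$. By Theorems~\ref{thm-ordered}
and~\ref{thm-symmetric}, the problems ask for a correct scheme and for
a correct symmetric scheme for $\kappa_\infty$. We have
$\ell,r,|T|\le n$. A diagram with at most $r$ new elements has at most
$2n$ elements and at most $(2n)^{n+1}$ truth values. So there are
$2^{2^{O(n\log n)}}$ such ordered diagrams over a given core. A scheme
can therefore be guessed and checked in doubly exponential time.

For hardness we use the following 2-NEXPTIME-hard problem
(see~\cite[Section~6.1]{BGG}). Given a finite set of tiles with
horizontal and vertical compatibility relations, and tiles
$d_0,\dots,d_{n-1}$, decide whether the torus of side $M=2^{2^n}$ has a
tiling whose first row starts with $d_0,\dots,d_{n-1}$.

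The sentence has existential variables $z_0,z_1:\alpha$ and says
$z_0\neq z_1$. A \emph{position} is a tuple in $\set{z_0,z_1}^n$. There
are flat formulas $\mathrm{first}(\bar p)$, $\mathrm{last}(\bar p)$,
and $\mathrm{next}(\bar p,\bar p')$ of polynomial size that describe
the lexicographic order of the positions. A predicate $X$ with $n$
arguments of sort $\alpha$ represents the number below $M$ whose binary
digits are the values $X\bar p$ at the positions, least significant
digit first.

Let $R$ be a relation on such numbers that is recognized by a finite
automaton reading the digits in parallel. We introduce existential
variables $\hat R$ and $a_q$ for the states $q$, and the universally
quantified clauses
\begin{align*}
 \mathrm{first}(\bar p)\land\delta_{q_0q}(\bar X\bar p)
   &\;\to\;a_q\bar X\bar p\\
 \mathrm{next}(\bar p,\bar p')\land a_q\bar X\bar p\land
   \delta_{qq'}(\bar X\bar p')&\;\to\;a_{q'}\bar X\bar p'\\
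 \mathrm{last}(\bar p)\land a_q\bar X\bar p&\;\to\;\hat R\bar X
   &&\text{for accepting $q$.}
\end{align*}
Here $q_0$ is the initial state and $\delta_{qq'}$ says that the given
digits permit a transition from $q$ to $q'$. The clauses force
$\hat R\bar X$ whenever the represented numbers are in $R$. They can be
satisfied such that $\hat R\bar X$ holds only then. We use them for the
successor relation modulo $M$, and for the property of being equal to
$i$, for every $i<n$. These automata have polynomial size.

Finally we add an existential variable $c_d$ for every tile $d$.
Universal clauses say that $c_dXY$ holds for exactly one $d$. They also
say that the tiles at $(X,Y)$ and $(X',Y)$ are compatible if $X'$ is
marked as a successor of $X$, likewise in the second coordinate, and
that the tile at $(X,Y)$ is $d_i$ if $X$ is marked as equal to $i$ and
$Y$ as equal to $0$.

Suppose the sentence holds in some Henkin model. Every number below $M$
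is represented, by Proposition~\ref{prop-basic}\,(1). Choosing one
representative for each number, we read off a tiling. Conversely,
suppose a tiling exists. The intended values of $a_q$, $\hat R$, and
$c_d$ depend only on finitely many atoms in their arguments and
$z_0,z_1$. So they exist by flat comprehension, and the sentence holds
in every Henkin model with at least two individuals. This is a
reduction to both problems.
\end{proof}

\section{Undecidable Extensions}

The definition of BSR sentences restricts the prefix, the atoms, and
the types. None of the restrictions can be dropped. Let $\mcd_\omega$
be the standard model with countably infinite sorts.

\begin{prop}
Truth in $\mcd_\omega$ is not arithmetical for the sentences with
relational types, a flat matrix, and prefix
$\exists^*\forall^*\exists^*$. The same holds for the prefix
$\forall^*\exists^*\forall^*$.
\end{prop}

\begin{proof}
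Let $u$ be a sentence of first-order arithmetic, written with a
variable $z$ for zero and with predicate variables for the graphs of
successor ($S$), addition, and multiplication. Conjoin $u$ with the
first-order successor axioms and the recursion equations, including
functionality and totality. With additional predicate variables, bring
the result into Skolem normal form $\forall^*\exists^*$. Conjoin the
induction axiom
\[
  \forall Xx\,\exists yy'.\;Xz\to Xx\lor(Xy\land Syy'\land\neg Xy'),
\]
form a $\forall^*\exists^*$-prenex form, and quantify the free
variables existentially. The result holds in $\mcd_\omega$ iff $u$ is
true. The second claim follows by negation.
\end{proof}

\begin{prop}
Truth in $\mcd_\omega$ is not arithmetical for BSR sentences if partial
applications $xy_1\dots y_n$ may occur as sides of equations.
\end{prop}

\begin{proof}
A sentence $\exists\bar x\,\forall\bar y\,\exists\bar z.\,t$ is
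equivalent to
\[
  \exists\bar x\,p\,q\;\forall\bar y\bar z.\;
  \neg q\bar z\;\land\;p\bar y\neq q\;\land\;(p\bar y\bar z\to t).
  \qedhere
\]
\end{proof}

Existential function variables obviously give the power of Skolem
functions. It is less obvious that a universal one does harm.

\begin{prop}
Truth in $\mcd_\omega$ is undecidable for BSR sentences extended with
one universal variable $f:\alpha\alpha$, which may occur in atoms
$fx=y$ and as an argument of an existential predicate variable.
\end{prop}

\begin{proof}
Let $(g_1,h_1),\dots,(g_n,h_n)$ be an instance of Post's correspondence
problem with nonempty words over $\set{0,1}$. Let $Y,E:\alpha o$. For a
word $g$, let $R_g(x)$ be the quantifier-free formula saying that $E$
is false at $x,fx,\dots,f^{|g|-1}x$ and that the values of $Y$ at these
points spell $g$. Write $Qxy$ for $qfYExy$. Consider the sentence
$\exists q\,\forall fYExy.\,t$, where $t$ is the conjunction of
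$\neg(Qxy\land Ex\land Ey)$ and the formulas
\[
  (x=y\lor Qxy)\land R_{g_i}(x)\land R_{h_i}(y)\;\to\;
  Q(f^{|g_i|}x)(f^{|h_i|}y)\qquad(1\le i\le n).
\]
Nested applications of $f$ can be removed with further universal
variables.

If the instance has a solution, let $Y$ spell the common word along a
path of $f$, and let $E$ mark the point following the word. Then no $q$
satisfies $t$ for all $x,y$. If the instance has no solution, let $q$
be the least predicate that satisfies the implications. Then $Qxy$
means that, for some nonempty index sequence, the two concatenations
can be read from a common starting point, without passing $E$, and end
at $x$ and $y$. If $Ex$ and $Ey$ held, both words would end at the
first occurrence of $E$ along this path, and so they would be equal.
Hence the sentence is true iff there is no solution.
\end{proof}

\section{Conclusion}

We have shown that Ramsey's theorem on $\exists^*\forall^*$-sentences
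holds for relations of all orders. On this fragment, the difference
between Henkin models and standard models comes down to the existence
of linear orders. One kind of finite object describes both semantics.
A correct scheme certifies truth in the standard models of a given
profile, and a correct symmetric scheme certifies truth in all its
Henkin models. In either case the scheme lists the instantiations for
the existential quantifiers.

We have not decided the Boolean combinations of BSR sentences for
arbitrary Henkin models. Since BSR sentences are closed under
conjunction and disjunction up to equivalence, this amounts to deciding
whether one BSR sentence implies another without choice. The problem
includes the implications between the principles of choice from
$n$-element sets of individuals, whose set-theoretic counterparts are
governed by conditions on finite groups~\cite{Truss}. It also includes
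principles like $\Ord_\rho$, which cannot be checked on one finite set
of bounded size at a time. We do not know whether it is decidable.

\end{document}
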